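\documentclass[12pt,a4paper]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{xmp}{Example}

\newcommand{\sep}{\mathrm{sep}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ct}{ct}

\title{Separated crystalline cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the largest Hausdorff quotient of the rational crystalline cohomology of a smooth variety, or of the de Rham cohomology of a smooth quasi-compact rigid space, and ask whether it is finite dimensional.
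This is known for curves.
We prove it for all smooth affine varieties and show that it is false in general: it fails for a smooth quasi-compact rigid surface, and for a smooth rational quasi-projective variety.
On such a variety over $\mathbb F_p$, Frobenius may act on an infinite dimensional quotient through any algebraic number of valuation in $[2,3)$.
It may also act on a quotient as multiplication by the coordinate on the functions of an annulus.
It follows that the integral de Rham cohomology of a smooth $\mathbb Z_p$-scheme of finite type can contain a direct sum of infinitely many copies of $\mathbb Q_p/\mathbb Z_p$, and that this never happens for an affine one.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{History}

The form $\sum_n p^nx^{p^n-1}\dd x$ converges on the closed unit disc and has no primitive there.
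Because of such forms, the de Rham cohomology of an affinoid space and the rational crystalline cohomology of an affine variety are infinite dimensional.
The accepted cure is overconvergence.
It was introduced by Monsky and Washnitzer in \cite{MW68}, and the finiteness theorems are due to Berthelot \cite{Ber97} and Grosse-Kl\"onne \cite{GK02}.

A more naive cure suggests itself.
The form above is a limit of exact forms, and one may simply divide cohomology by the closure of zero.
We call the result \emph{separated cohomology}.
This works in dimension one: Colmez, Dospinescu and Nizio\l{} show in \cite{CDN22}, section 6.3, that the separated de Rham cohomology of a smooth quasi-compact curve is finite dimensional, and they describe it from a semistable model.

In higher dimension, separated cohomology occurs in the work of Esnault, Kisin and Petrov around the generalized Hodge conjecture.
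Their vanishing theorem takes place in this quotient (see \cite{CD25}, theorem 1.3.2).
This led Caro and D'Addezio to study it in \cite{CD25}.
On a smooth affine variety, they prove that a class of degree $i$ dies in separated cohomology if it has slope less than $i$, and survives if it has slope $i$.
These statements deal with affine varieties and with classes that have a slope.
They leave open the question whether the naive cure works in general:

\begin{center}
\emph{Is separated cohomology always finite dimensional?}
\end{center}

\subsection*{Overview}

The answer is yes for smooth affine varieties (theorem \ref{affine}).
Over an algebraically closed field, one obtains in degree $i$ exactly the part of slope $i$ of rigid cohomology.
The answer is also yes for smooth proper varieties, where there is nothing to divide by.
Our main results say that it is no in general, both for rigid spaces and for smooth varieties.

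The reason can be seen on the affine line.
Its first crystalline cohomology group is equal to the closure of zero.
But the classes that are fixed by $x \mapsto x^p$, which are the classes of Artin--Schreier--Witt theory, form by themselves a complete torsion free module of infinite rank.
They will therefore become visible on any space whose geometry imposes this invariance.

For rigid spaces, we take a family of annuli over the disc and glue its ends with a H\'enon map.
Going from one end to the other then raises the coordinate of the disc to the $p$th power, up to an error which is small enough to be integrated.
This gives a smooth quasi-compact surface with infinite dimensional separated cohomology in degree one (theorem \ref{surface}).
In view of the case of curves, both the dimension and the degree are minimal.

A smooth variety carries no such loop, and we argue differently.
We show that the solutions in $\HH^1$ of \emph{any} linear relation between pullbacks along morphisms of smooth affine schemes form a quotient of the $\HH^4$ of a smooth rational quasi-projective variety (theorem \ref{real}).
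The simplest relation already gives a counterexample (theorem \ref{main}).
Other relations show that the theories of weights and of slopes fail as well: Frobenius may act on a quotient through an algebraic number that is not a Weil number, and the classes that have a slope need not span a dense subspace (theorem \ref{frob}).

One case is \emph{not} settled here.
Theorem \ref{affine} covers affinoid spaces with good reduction, and none of our counterexamples is claimed to be affinoid.
We do not know the answer for a general smooth affinoid space of dimension at least two.

\subsection*{Content}

Section one contains the definitions.
We also translate the question into a statement about torsion in integral algebraic de Rham cohomology.

Section two is devoted to affine varieties.
We prove finiteness with the Cartier operator.
We then solve some equations involving Frobenius in the cohomology of the line and of the plane.

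In section three, we build the rigid surface, together with explicit cohomology classes and explicit continuous periods that tell them apart.
This section only uses the definitions.

In section four, we compute a residue map on the deformation to the normal cone, deduce the realization theorem, and apply it to the equations of section two.

\subsection*{Notations/conventions}

\begin{enumerate}
\item
We fix a perfect field $k$ of characteristic $p>0$, with ring of Witt vectors $W$, and set $K := W[1/p]$.
The valuation is normalized by $v(p)=1$.
Schemes over $k$ or $W$ are separated and of finite type.
\item
If $X$ is smooth over $k$, we write $\HH^i(X) := \HH^i_{\mathrm{cris}}(X/W)$ and denote its Frobenius by $\varphi$.
The space $\HH^i(X)[1/p]$ is the convergent cohomology of $X$.
\item
If $\mathcal X$ is smooth over $W$, we write $\HH^i(\mathcal X) := \HH^i(\mathcal X_k)$.
This is the cohomology of the derived $p$-completion of $\mathrm R\Gamma(\mathcal X,\Omega^\bullet_{\mathcal X/W})$ (\cite{BO78}, section 7).
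We keep the notation $\HH^i_{\dR}(\mathcal X)$ for the cohomology before completion.
\item
We denote by $\widehat\bigoplus$ the $p$-adic completion of a direct sum, and by $W\langle T\rangle$ that of $W[T]$.
\end{enumerate}

\section{Separated cohomology}

We define here our object of study, in the algebraic and in the analytic setting.

\subsection{Definition}

If $M$ is a $W$-module and $L := M/M_{\tors}$, we set
\[
M^{\sep} := L\Big/\bigcap_n p^nL.
\]
This is the largest quotient of $M$ which is torsion free and $p$-adically separated, and we have $M^{\sep}/p = L/p$.
When $M$ is derived $p$-complete, $M^{\sep}$ is $p$-adically complete.

\begin{dfn}
The \emph{separated cohomology} of a smooth $k$-scheme $X$ is
\[
\HH^i_{\sep}(X) := \HH^i(X)^{\sep}[1/p].
\]
\end{dfn}

This is a Banach space over $K$, namely the quotient of $\HH^i(X)[1/p]$ by the closure of zero.
It is finite dimensional if and only if the $k$-vector space $\HH^i(X)^{\sep}/p$ is.

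\begin{dfn}
Let $V$ be a smooth quasi-compact separated rigid space over $K$ and $C^\bullet$ the \v Cech--de Rham complex of a finite affinoid covering.
The \emph{separated cohomology} $\HH^i_{\sep}(V)$ is the quotient of the space of cocycles in the Banach space $C^i$ by the closure of the space of coboundaries.
\end{dfn}

By the open mapping theorem, a continuous quasi-isomorphism between complexes of Banach spaces induces homeomorphisms on cohomology.
The covering therefore plays no role.
If $V$ is the generic fiber of a smooth formal lifting of $X$, we may use an affine covering of this lifting, and we see that $\HH^i_{\sep}(V) = \HH^i_{\sep}(X)$.

\begin{xmp}
\begin{enumerate}
\item
If $X$ is smooth and proper, then $\HH^i(X)$ is finitely generated and $\HH^i_{\sep}(X) = \HH^i(X)[1/p]$.
\item
We have $\HH^1_{\sep}(\mathbb A^1)=0$, because polynomial forms are dense and become exact over $K$.
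\end{enumerate}
\end{xmp}

The functor $M \mapsto M^{\sep}$ preserves surjections.
It does not preserve injections, and all our counterexamples come from this fact.

\subsection{Integral de Rham cohomology}

Our question can be stated without any topology.
Recall that a divisible torsion $W$-module is a direct sum of copies of $K/W$, and that their number is called its \emph{corank}.

\begin{prop} \label{corank}
Let $\mathcal X$ be a smooth $W$-scheme.
Then $\HH^i_{\sep}(\mathcal X_k)$ is finite dimensional if and only if the largest divisible submodule of $\HH^{i+1}_{\dR}(\mathcal X)_{\tors}$ has finite corank.
\end{prop}

\begin{proof}
Let $D$ be the $i$th cohomology module of $\mathrm R\Gamma(\mathcal X,\Omega^\bullet)\otimes^{\mathrm L}K/W$.
It does not change if we complete the de Rham complex first.
This gives two exact sequences
\begin{gather*}
0 \to \HH^i(\mathcal X)\otimes K/W \to D \to \HH^{i+1}(\mathcal X)_{\tors} \to 0,\\
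0 \to \HH^i_{\dR}(\mathcal X)\otimes K/W \to D \to \HH^{i+1}_{\dR}(\mathcal X)_{\tors} \to 0.
\end{gather*}
For any module $M$, the module $M \otimes K/W$ is divisible of corank $\dim_k (M/M_{\tors})/p$.
A derived $p$-complete module has no nonzero divisible submodule.
The first sequence thus shows that the divisible part of $D$ has corank $\dim_k \HH^i(\mathcal X)^{\sep}/p$.
In the second one, the left hand term is divisible, so that the sequence splits.
The corank of this term is at most $\dim_K\HH^i_{\dR}(\mathcal X_K)$, which is finite.
\end{proof}

Closely related exact sequences can be found in section 2.2 of \cite{CD25}.

\section{Affine varieties}

We prove finiteness in the affine case.
We then exhibit large separated submodules inside the closure of zero.

\subsection{The divided Frobenius}

Let $X$ be a smooth affine $k$-scheme.
We choose a smooth formal lifting of $X$ and a lifting $\varphi$ of its Frobenius, and denote by $\Omega^\bullet$ the complex of global continuous differential forms.
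Its terms are torsion free and $p$-adically complete.
We set $F := p^{-j}\varphi$ on $\Omega^j$, so that $\dd F = pF\dd$.
We need two classical facts:
\begin{enumerate}
\item
The map $F$ induces a bijection $\Omega^j/p \simeq \HH^j(\Omega^\bullet/p)$, whose inverse is the Cartier operator $C$ (\cite{Kat70}, theorem 7.2).
\item
The map $F$ induces a bijection $\HH^j(X) \simeq \HH^j(X)/\HH^j(X)[p]$.
This is the effect on cohomology of the quasi-isomorphism $\varphi : \Omega^\bullet \to \eta_p\Omega^\bullet$ of \cite{BO78}, theorem 8.20.
\end{enumerate}

We fix a degree $i$.
We denote by $Z \subset \Omega^i$ the closed forms, by $B$ the exact forms, and by $B'$ the closed forms whose class is torsion.

\begin{lem} \label{divided}
The map $F$ is bijective on $Z/B'$, and we have
\[
Z = FZ+B \quad \mathrm{and} \quad B' = \sum_{n\geq 0}F^nB.
\]
\end{lem}

\begin{proof}
The first assertion is fact (2) taken modulo torsion.

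By fact (2) again, any $\omega\in Z$ can be written $F\eta + p^{-1}\dd\gamma$ with $\eta\in Z$ and $\gamma \in \Omega^{i-1}$ closed modulo $p$.
By fact (1), we have $\gamma = F\gamma_1+\dd\gamma_2+p\gamma_3$.
Hence $\omega = F(\eta+\dd\gamma_1)+\dd\gamma_3 \in FZ+B$.

Since $p^nF^n\dd = \dd F^n$, we have $F^nB\subset B'$.
Conversely, assume that $p^n\omega\in B$ with $n\geq1$, and write $\omega = F\eta+b$ with $\eta \in Z$ and $b \in B$.
The class of $F\eta$ in $\HH^i(X)/\HH^i(X)[p]$ is killed by $p^{n-1}$.
Fact (2) gives $p^{n-1}\eta\in B$, and we conclude by induction on $n$.
\end{proof}

\subsection{Finiteness}

The argument rests on the contracting effect of the Cartier operator on poles.
This is a well known device (see \cite{And00} for example).

\begin{thm} \label{affine}
If $X$ is a smooth affine $k$-scheme, then $\HH^i_{\sep}(X)$ is finite dimensional, and pure of slope $i$.
\end{thm}

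\begin{proof}
Set $L := Z/B'$.
Since $\Omega^i/Z$ is torsion free, $Z/p$ is a space of closed forms on $X$.
If $\omega = F\eta+b$ with $\eta\in Z$ and $b\in B$, then the Cartier operator sends the reduction of $\omega$ to the reduction of $\eta$.
By lemma \ref{divided}, the space $Z/p$ is therefore stable under $C$, and the surjection $Z/p\to L/p$ turns $C$ into $F^{-1}$.

Let $\Omega_0$ be the finite dimensional space of lemma \ref{contract} below.
Given linearly independent elements of $L/p$, we lift them to $Z/p$.
For $n$ large, $C^n$ sends all the lifts into $\Omega_0$.
The resulting forms are still independent in $L/p$, because $F^{-n}$ is a semilinear bijection and $k$ is perfect.
It follows that $\dim_k L/p\leq\dim_k\Omega_0$.

Thus $\HH^i(X)^{\sep}$ is free of finite rank.
On this module, we have $\varphi = p^iF$ with $F$ bijective.
\end{proof}

It remains to check the following:

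\begin{lem} \label{contract}
There exists a finite dimensional subspace $\Omega_0\subset\Gamma(X,\Omega^i_X)$ with the following property: if $\omega$ is a form for which all $C^n\omega$ are defined, then $C^n\omega\in\Omega_0$ for $n$ large.
\end{lem}

\begin{proof}
We choose a normal projective compactification of $X$.
We let $\Omega_0$ be the space of forms on $X$ with a pole of order at most one at the generic point of each boundary divisor.
These are the global sections of a coherent reflexive sheaf, and $\Omega_0$ is finite dimensional.

Let $t$ be a uniformizer at one of these generic points.
The compactification is smooth there, so that $C$ sends regular closed forms to regular forms.
If $t^{pn}\omega$ is regular, then so is $t^nC\omega = C(t^{pn}\omega)$.
A pole of order $m$ thus becomes a pole of order at most $\lceil m/p\rceil$, and this is less than $m$ when $m\geq2$.
\end{proof}

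Combined with the results of Caro and D'Addezio, the theorem identifies separated cohomology:

\begin{cor} \label{rigid}
If $k$ is algebraically closed and $X$ is smooth affine, then the part of slope $i$ of $\HH^i_{\mathrm{rig}}(X/K)$ maps isomorphically onto $\HH^i_{\sep}(X)$.
\end{cor}

\begin{proof}
According to theorems 1.1.5 and 1.4.2 of \cite{CD25}, the parts of slope $i$ of $\HH^i_{\mathrm{rig}}(X/K)$ and of $\HH^i(X)[1/p]$ are isomorphic, and the latter injects into $\HH^i_{\sep}(X)$.
By theorem \ref{affine}, $\HH^i(X)^{\sep}$ is spanned by vectors fixed by $F$.
It suffices to lift such a vector to an element of $\HH^i(X)$ which is fixed by $F$.

Let $\omega\in Z$ be a representative, so that $F\omega-\omega$ lies in the closure of $B'$.
Since $Z/B'$ is torsion free, we can write $F\omega-\omega = \sum_jp^jb_j$ with $b_j\in B'$.
Lemma \ref{divided} then provides a sequence $\gamma_n \to 0$ such that $F\omega-\omega=\sum_nF^n\dd\gamma_n$.
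The form
\[
\nu := \sum_{n\geq0}F^n\dd\Big(\sum_{m>n}\gamma_m\Big)
\]
belongs to the closure of $B'$, and $F\nu-\nu = F\omega-\omega-\dd(\sum_{m \geq 0}\gamma_m)$.
The class of $\omega-\nu$ is the required lift.
\end{proof}

\subsection{Frobenius equations}

We denote by $\theta$ the endomorphism $x\mapsto x^p$ of the $W$-scheme $\mathbb A^1$.
When $k=\mathbb F_p$, it induces $\varphi$ on cohomology.

For $m\geq1$ prime to $p$, we use the correspondence
\[
T^j\leftrightarrow x^{mp^j}, \qquad (T/p)^j\leftrightarrow mx^{mp^j}\dlog x.
\]
It identifies the completed de Rham complex of $\mathbb A^1$ with
\begin{equation} \label{line}
W\oplus\widehat{\bigoplus_{p\nmid m}}\big[W\langle T\rangle\hookrightarrow W\langle T/p\rangle\big],
\end{equation}
and $\theta^*$ acts on each bracket as multiplication by $T$.

\begin{prop} \label{oneeq}
Let $Q\in\mathbb Z[T]$ be nonzero modulo $p$.
Let $Q_0\in\mathbb Z_p[T]$ be the monic factor of $Q$ that collects the roots of valuation in $[0,1)$.
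Then
\[
\ker\big(Q(\theta^*):\HH^1(\mathbb A^1)\to\HH^1(\mathbb A^1)\big)\simeq\widehat{\bigoplus_{p\nmid m}}\,J,
\]
where $J$ is a $W[T]$-module, finite free over $W$, with $J[1/p]\simeq K[T]/(Q_0)$, and $\theta^*$ acts as $T$.
\end{prop}

\begin{proof}
By \eqref{line}, we have $\HH^1(\mathbb A^1) = R'/R$ with $R := \widehat\bigoplus W\langle T\rangle$ and $R' := \widehat\bigoplus W\langle T/p\rangle$.
Multiplication by $Q$ identifies our kernel with $(R\cap QR')/QR$.
Gauss norms are multiplicative, so that a sequence $(Qr_m)$ tends to zero if and only if $(r_m)$ does.
The kernel is therefore the module of null sequences in
\[
J := \ker\big(W\langle T\rangle/(Q)\to W\langle T/p\rangle/(Q)\big).
\]
As $Q$ is nonzero modulo $p$, the $W$-module $W\langle T\rangle/(Q)$ is finite free, and so is $J$.
After inverting $p$, the source and the target become the factors of $K[T]/(Q)$ given by the roots of valuation $\geq0$ and $\geq1$ respectively.
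\end{proof}

\begin{xmp}
For $Q=T-1$, the kernel contains the classes of the forms
\begin{equation} \label{alpha}
\alpha_m := \sum_{n\geq0}\dd\big(x^{mp^n}\big), \qquad p\nmid m,
\end{equation}
which satisfy $\alpha_m-\theta^*\alpha_m=\dd(x^m)$.
\end{xmp}

On the plane, we have the two partial maps $\theta_1$ and $\theta_2$, and the solutions of an equation may spread over a whole interval of slopes.
We denote by $\Lambda$ the ring of analytic functions on the annulus $1/3\leq v(z)\leq1/2$ over $K$.

\begin{prop} \label{twoeq}
The kernel of $(\theta_1^2\theta_2^3)^*+p$ on $\HH^1(\mathbb A^2)$ has a direct factor $J$, as a module over $W[\theta_1^*,\theta_2^*]$, which is torsion free and $p$-adically separated, and such that $J[1/p]\simeq\Lambda$ with $(\theta_1\theta_2)^*$ acting as multiplication by $z$.
\end{prop}

\begin{proof}
The de Rham complex of $\mathbb A^2$ is graded by $\mathbb N^2$.
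The set of degrees $(p^a,p^b)$ and its complement are both stable under $\theta_1^*$ and $\theta_2^*$.
With the correspondence used for \eqref{line} in each variable, the part that belongs to the first set is
\[
W\langle T_1,T_2\rangle\to W\langle T_1/p,T_2\rangle\oplus W\langle T_1,T_2/p\rangle\to W\langle T_1/p,T_2/p\rangle.
\]
Its $\HH^1$ is $R'/R$, where $R := W\langle T_1,T_2\rangle$ and $R'$ is the intersection of the two middle rings.
In each of these two rings, $Q := T_1^2T_2^3+p$ is $p$ times a unit.
Hence $QR'=pR'$, and the kernel of $Q$ on $R'/R$ is $J := (R\cap pR')/QR$.
This is an ideal of $R/(Q)$ that contains $p$.

The ring $R/(Q)$ is $p$-adically complete, and it is torsion free because $Q$ is nonzero modulo $p$.
Finally, $z := T_1T_2$ is a coordinate on the curve $Q=0$ over $K$, with $T_1=-z^3/p$ and $T_2=-p/z^2$.
The conditions $v(T_1),v(T_2)\geq0$ read $1/3\leq v(z)\leq1/2$, so that $J[1/p] = K\langle T_1,T_2\rangle/(Q)=\Lambda$.
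\end{proof}

\section{Rigid surfaces}

We now turn the forms \eqref{alpha} into independent separated classes on a surface.
In this section, $K=\mathbb Q_p$ and $\rho := |p|^{1/(p+1)}$.

\subsection{Gluing}

The construction is an analog of that of the complex surfaces attached to H\'enon maps in \cite{DO99}.

We consider the automorphism
\[
g(x,s) := \Big(s,\frac{x-s^p}{p}\Big)
\]
of the affine plane, and the affinoid domain
\[
U := \big\{|x|\leq1,\ |s|\leq\rho^{-1},\ |x-s^p|\geq\rho^p\big\}.
\]
Since $|p|\rho^{-1}=\rho^p$, we have
\begin{align*}
E &:= U\cap g^{-1}(U)=\big\{|s|\leq1,\ |x-s^p|=\rho^p\big\},\\
g(E) &\phantom{:}= U\cap g(U)=\big\{|x|\leq1,\ |s|=\rho^{-1}\big\}.
\end{align*}
These are disjoint affinoid subdomains of $U$.

\begin{dfn}
The surface $V$ is obtained from two copies of $U$ by identifying, through $g$, the subdomain $E$ of each copy with the subdomain $g(E)$ of the other one.
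\end{dfn}

It is smooth and quasi-compact.
It is also separated, because the intersection of the two copies embeds in $U\times U$ as the disjoint union of the traces of the graphs of $g$ and $g^{-1}$.

For this covering, a \v Cech--de Rham cocycle of degree one is a quadruple $(\omega_0,\omega_1,h_0,h_1)$, where the $\omega_i$ are closed forms on $U$ and the $h_i$ are functions on $E$, such that
\[
\dd h_0=g^*\omega_1-\omega_0 \quad\mathrm{and}\quad \dd h_1=g^*\omega_0-\omega_1.
\]
The coboundaries are the $(\dd f_0,\dd f_1,g^*f_1-f_0,g^*f_0-f_1)$ with $f_0,f_1\in\mathcal O(U)$.

\subsection{Periods}

We need continuous linear forms that vanish on coboundaries.
They will take their values in $K' := \mathbb Q_p(\pi)$, where $\pi^{p+1}=-p$, so that $|\pi|=\rho$.

If $|y|\leq1$ and $|z|\geq\rho$, then $|y^p-(y+z)^p|=|z|^p$, because $|p|<\rho^{p-1}$.
There exists therefore a morphism
\[
j:\{|y|\leq1,\ \rho\leq|z|\leq\rho^{-1}\}\to U,\qquad j(y,z) := (y^p,y+z).
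\]
On the affinoid space $Y := \{|y|\leq1,\ |w|=1\}$ over $K'$, we set
\[
a(y,w) := j(y^p,\pi w)\in E \quad\mathrm{and}\quad b(y,w) := j(y,w^p/\pi)\in g(E).
\]
A function on $Y$ is a Laurent series in $w$, and we denote its constant term by $\ct : \mathcal O(Y)\to K'\langle y\rangle$.

The maps $g\circ a$ and $b$ are close to each other.
As in the homotopy lemma of \cite{MW68}, this is what makes integration continuous:

\begin{lem} \label{integral}
The formula $c := b+\lambda(g\circ a-b)$ defines a morphism from $Y\times\{|\lambda|<\rho^{-1}\}$ to $U$.
Integration of $c^*\omega$ from $\lambda=0$ to $\lambda=1$ is a continuous linear map $\int_c:\Omega^1(U)\to\mathcal O(Y)$, and
\[
\int_c\dd f=a^*g^*f-b^*f.
\]
\end{lem}

\begin{proof}
We have $b=(y^p,\,w^p/\pi+y)$ and
\[
g\circ a=\Big(y^p+\pi w,\ \frac{w^p}{\pi}-\sum_{0<i<p}\frac1p\binom pi y^{p(p-i)}(\pi w)^i\Big).
\]
The two coordinates of $g\circ a-b$ have norm at most $\rho$ and $1$ respectively.
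For $|\lambda|<\rho^{-1}$, the point $c$ therefore stays in $g(E)$.

Fix $r\in p^{\mathbb Q}$ with $1<r<\rho^{-1}$, and let $\sum_ne_n\lambda^n$ be the coefficient of $\dd\lambda$ in $c^*\omega$.
There exists a constant $A$, independent of $\omega$, such that $\|e_n\|\leq Ar^{-n}\|\omega\|$.
The integral is $\sum_ne_n/(n+1)$, and it is continuous in $\omega$ because $|n+1|^{-1}\leq n+1$.
The last formula is clear.
\end{proof}

For $m \geq 1$ prime to $p$, we consider the continuous linear form
\[
\ell_m:K'\langle y\rangle\to K',\qquad \sum_n e_ny^n\mapsto\sum_{n\geq0}e_{mp^n}.
\]
It takes the same value on $f(y)$ and on $f(y^p)$.

\begin{dfn}
The $m$th \emph{period} of $(\omega,h)\in\Omega^1(U)\times\mathcal O(E)$ is
\[
P_m(\omega,h) := \ell_m\Big(\ct\Big(a^*h-\int_c\omega\Big)\Big).
\]
\end{dfn}

\begin{lem} \label{vanish}
The linear form $P_m$ is continuous, and $P_m(\dd f,g^*f-f)=0$ for all $f\in\mathcal O(U)$.
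\end{lem}

\begin{proof}
Continuity follows from lemma \ref{integral}, which also gives
\[
a^*(g^*f-f)-\int_c\dd f=b^*f-a^*f.
\]
If we write $j^*f=\sum_{n\in\mathbb Z}f_n(y)z^n$, then the constant term of the right hand side is $f_0(y)-f_0(y^p)$.
It is killed by $\ell_m$.
\end{proof}

\subsection{Cohomology classes}

We can now evaluate the periods on the forms \eqref{alpha}.

\begin{thm} \label{surface}
The smooth quasi-compact separated rigid surface $V$ over $\mathbb Q_p$ has infinite dimensional $\HH^1_{\sep}(V)$.
\end{thm}

\begin{proof}
Let $m$ be prime to $p$.
The series
\[
I_m(x_1,x_2) := \sum_{n\geq0}\big(x_2^{mp^n}-x_1^{mp^n}\big)
\]
converges uniformly for $|x_1|\leq1$ and $|x_2-x_1|\leq\rho$.
It vanishes on the diagonal, and its differential is $\alpha_m(x_2)-\alpha_m(x_1)$.
We set
\[
\omega^{(m)} := \alpha_m(x)\in\Omega^1(U) \quad\mathrm{and}\quad h^{(m)} := s^m+I_m(x,s^p)\in\mathcal O(E).
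\]
The form $\omega^{(m)}$ is closed, and
\[
\dd h^{(m)}=\dd(s^m)+\alpha_m(s^p)-\alpha_m(x)=\alpha_m(s)-\alpha_m(x)=g^*\omega^{(m)}-\omega^{(m)}.
\]
Hence $\kappa_m := (\omega^{(m)},\omega^{(m)},h^{(m)},h^{(m)})$ is a cocycle on $V$.

We compute
\[
a^*h^{(m)}-\int_c\omega^{(m)}=(y^p+\pi w)^m+I_m\big(y^{p^2},(y^p+\pi w)^p\big)-I_m(y^p,y^p+\pi w).
\]
This function extends to $|w|\leq1$.
Its constant term is therefore its value at $w=0$, which is $y^{pm}$.
It follows that $P_{m'}(\omega^{(m)},h^{(m)})$ is $1$ if $m'=m$ and $0$ otherwise.

By lemma \ref{vanish}, the map $(\omega_0,\omega_1,h_0,h_1)\mapsto \frac12 P_{m'}(\omega_0+\omega_1,h_0+h_1)$ is continuous and kills the coboundaries.
It thus factors through $\HH^1_{\sep}(V)$, and the classes of the $\kappa_m$ are linearly independent there.
\end{proof}

\section{Quasi-projective varieties}

We come back to a general $k$ and look for counterexamples with good reduction.
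The plan is to express a given linear relation as the vanishing of the restriction of a class to a subscheme, and then to realize the kernel of a restriction map as a quotient of a cohomology group.

\subsection{Standard constructions}

We will use the following properties of the crystalline cohomology of smooth $W$-schemes.
None of them requires properness (see \cite{Ber74}, chapters V and VI, and \cite{Gro85}).
\begin{enumerate}
\item
The K\"unneth formula holds with a completed derived tensor product, compatibly with Frobenius.
In particular, $\HH^3(\mathcal S\times\mathbb P^N)=\HH^3(\mathcal S)\oplus\HH^1(\mathcal S)\xi$ for $N\geq1$, where $\xi$ is the hyperplane class.
\item
A smooth divisor $i:\mathcal E\hookrightarrow\mathcal S$ has a Gysin map $i_*:\HH^n(\mathcal E)\to\HH^{n+2}(\mathcal S)$, given by the residue sequence.
It satisfies the projection formula, $i_*1=c_1(\mathcal O(\mathcal E))$ and $\varphi i_*=p\,i_*\varphi$.
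It commutes with pullback along a morphism for which the scheme theoretic inverse image of $\mathcal E$ is a smooth divisor.
\item
Let $\mathcal S\to\mathcal S_0$ be the blowing up of a smooth closed subscheme $\mathcal B$ of codimension at least two, with exceptional divisor $q:\mathcal E\to\mathcal B$.
Then $\HH^1(\mathcal S)=\HH^1(\mathcal S_0)$, and pullback and $i_*q^*$ give an isomorphism $\HH^3(\mathcal S_0)\oplus\HH^1(\mathcal B)\simeq\HH^3(\mathcal S)$.
\end{enumerate}

We will also remove small closed subsets:

\begin{lem} \label{depth}
Let $\mathcal S$ be a smooth $W$-scheme and $\mathcal T$ a closed subset such that $\mathcal T_k$ has codimension at least $5$ in $\mathcal S_k$.
Then $\HH^n(\mathcal S)\simeq\HH^n(\mathcal S\setminus\mathcal T)$ for $n\leq3$.
\end{lem}

\begin{proof}
Let $G$ be the fiber of the restriction map on completed de Rham complexes.
It is derived $p$-complete and $G\otimes^{\mathrm L}k=\mathrm R\Gamma_{\mathcal T_k}(\mathcal S_k,\Omega^\bullet)$.
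The sheaves of forms being locally free on a regular scheme, this last complex has no cohomology in degree less than $5$.
The same then holds for each $G\otimes^{\mathrm L}W/p^r$, and for their derived limit $G$.
\end{proof}

\subsection{Deformation to the normal cone}

Let $\mathcal S$ be a smooth $W$-scheme and $\mathcal Z$ a smooth closed subscheme with ideal $\mathcal I$.
We consider the open deformation space (\cite{Ful98}, chapter 5)
\[
\mathcal X := \mathrm{Spec}_{\mathcal S}\big(\mathcal O_{\mathcal S}[u,u^{-1}\mathcal I]\big),
\]
and denote by $\mathrm{pr}:\mathcal X\to\mathcal S$ the projection, which is affine.
Locally, $\mathcal S$ has \'etale coordinates $(t_1,\ldots,t_c,z_1,\ldots,z_e)$ such that $\mathcal I=(t_1,\ldots,t_c)$.
Then $\mathcal X$ has \'etale coordinates $(u,y_1,\ldots,y_c,z_1,\ldots,z_e)$ with $t_i=uy_i$.
In particular, $\mathcal X$ is smooth.
It contains $\mathcal S\times\mathbb G_m$ as the open subset $u\neq0$, which is dense in each fiber, and $\mathcal Z\times\mathbb A^1$ as the closed subscheme $y_1=\cdots=y_c=0$.

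\begin{prop} \label{residue}
For all $n$, there exists a surjective $W$-linear map
\[
\res:\HH^{n+1}(\mathcal X)\to\ker\big(\HH^n(\mathcal S)\to\HH^n(\mathcal Z)\big)
\]
such that $\res\circ\,\varphi=p\,\varphi\circ\res$.
\end{prop}

\begin{proof}
A form on $\mathcal S\times\mathbb G_m$ is, locally on $\mathcal S$, a finite sum $\sum_ru^r(\eta_r+\omega_r\wedge\dlog u)$, where $\eta_r$ and $\omega_r$ are forms on $\mathcal S$.
We call $\omega_0$ its residue.
The residue commutes with $\dd$.

Let $\Omega^\bullet_{\mathcal S,\mathcal Z}$ be the kernel of the surjection $\Omega^\bullet_{\mathcal S}\to\Omega^\bullet_{\mathcal Z}$.
A form which is regular on $\mathcal X$ restricts to a regular form on $\mathcal Z\times\mathbb A^1$, and the latter has residue zero.
We thus obtain a morphism of complexes
\[
\res:\mathrm{pr}_*\Omega^\bullet_{\mathcal X}\to\Omega^{\bullet-1}_{\mathcal S,\mathcal Z}.
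\]
Now, $\Omega^\bullet_{\mathcal S,\mathcal Z}$ is locally the ideal generated by the $t_i$ and the $\dd t_i$, and the forms
\[
t_i\dlog u=y_i\,\dd u \quad\mathrm{and}\quad \dd t_i\wedge\dlog u=\dd y_i\wedge\dd u
\]
are regular on $\mathcal X$.
Therefore $\omega\mapsto\omega\wedge\dlog u$ is a morphism of complexes in the other direction, and it is a section of $\res$.

We take derived global sections and complete.
Since $\mathrm{pr}$ is affine, $\HH^{n+1}(\mathcal X)$ surjects onto the $n$th cohomology module of the completion of $\mathrm R\Gamma(\mathcal S,\Omega^\bullet_{\mathcal S,\mathcal Z})$.
By the long exact sequence, this module surjects onto the kernel in the statement.

The composite map to $\HH^n(\mathcal S)$ is restriction to $\mathcal S\times\mathbb G_m$, followed by the residue.
Restriction commutes with $\varphi$.
In the K\"unneth formula, the residue is the identity of the first factor tensored with the residue on $\mathbb G_m$.
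On $\mathbb G_m$, Frobenius is computed with the lifting $u\mapsto u^p$, which multiplies $\dlog u$ by $p$ and creates no other residue.
The last assertion follows.
\end{proof}

\subsection{Realization}

We can now show that all linear relations occur.

\begin{thm} \label{real}
Let $f_1,\ldots,f_r:\mathcal A\to\mathcal B$ be morphisms of smooth affine $W$-schemes, let $m_1,\ldots,m_r$ be nonzero integers with $r \geq 1$, and set
\[
M := \ker\Big(\sum_jm_jf_j^*:\HH^1(\mathcal B)\to\HH^1(\mathcal A)\Big).
\]
Then there exist a smooth quasi-projective $W$-scheme $\mathcal X$, whose special fiber is a rational variety, and a surjective $W$-linear map $\HH^4(\mathcal X)\to M$ that turns $\varphi$ into $p^2\varphi$.
\end{thm}

\begin{proof}
Let $\mathcal B'=\mathcal B_+\sqcup\mathcal B_-$ be the disjoint union of two copies of $\mathcal B$.
We choose a closed embedding $\mathcal B'\hookrightarrow\mathbb A^n$ and use the linear embeddings $\mathbb A^n\subset\mathbb P^n\subset\mathbb P^{n+5}$.
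We set
\[
\mathcal S_0 := \mathbb P^{n+5}\setminus\big(\overline{\mathcal B'}\setminus\mathcal B'\big)
\]
and let $\mathcal S$ be the blowing up of $\mathcal S_0$ along its closed subscheme $\mathcal B'$.
By lemma \ref{depth}, we have $\HH^1(\mathcal S_0)=\HH^3(\mathcal S_0)=0$.
Hence $\HH^1(\mathcal S)=0$, and
\[
\gamma := i_*q^*:\HH^1(\mathcal B_+)\oplus\HH^1(\mathcal B_-)\to\HH^3(\mathcal S)
\]
is an isomorphism such that $\varphi\gamma=p\,\gamma\varphi$.

We apply lemma \ref{cylinder} below twice.
The first time, we use the maps $f_j$, sent into $\mathcal B_+$ or $\mathcal B_-$ according to the sign of $m_j$, with multiplicities $|m_j|$.
The second time, we use the two inclusions of $\mathcal B$ in $\mathcal B'$, with multiplicities one.
We obtain a morphism
\[
h:\mathcal Z := (\mathcal A\times\mathbb P^1)\sqcup(\mathcal B\times\mathbb P^1)\to\mathcal S
\]
such that $h^*\gamma(\alpha_+,\alpha_-)=0$ if and only if
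\[
\sum_{m_j>0}m_jf_j^*\alpha_+-\sum_{m_j<0}m_jf_j^*\alpha_-=0 \quad\mathrm{and}\quad \alpha_++\alpha_-=0.
\]
In other words, $\alpha\mapsto\gamma(\alpha,-\alpha)$ identifies $M$ with the kernel of $h^*$ on $\HH^3(\mathcal S)$.

It remains to turn $h$ into a closed embedding.
We choose an immersion $\iota:\mathcal Z\hookrightarrow\mathbb P^N\subset\mathbb P^{N+5}$.
Then $(h,\iota)$ is an immersion of $\mathcal Z$ into $\mathcal S\times\mathbb P^{N+5}$.
Its boundary $\overline{\mathcal Z}\setminus\mathcal Z$ is contained in $\mathcal S\times\mathbb P^N$, and $\mathcal Z$ is closed in the complement $\mathcal S'$ of this boundary.
Since $\HH^1(\mathcal S)=0$, lemma \ref{depth} shows that pullback is an isomorphism $\HH^3(\mathcal S)\simeq\HH^3(\mathcal S')$.
We thus have
\[
M\simeq\ker\big(\HH^3(\mathcal S')\to\HH^3(\mathcal Z)\big),
\]
and the Frobenius of the right hand side corresponds to $p\varphi$.

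We let $\mathcal X$ be the deformation space of $\mathcal Z$ in $\mathcal S'$ and apply proposition \ref{residue}.
This scheme is quasi-projective because it is affine and of finite type over $\mathcal S'$.
Its special fiber contains the rational variety $\mathcal S'_k\times\mathbb G_m$ as a dense open subset.
\end{proof}

Here is the statement that was needed in the proof, with the same $\mathcal B'$, $\mathcal S$ and $\gamma$:

\begin{lem} \label{cylinder}
Let $\mathcal A$ be a smooth affine $W$-scheme, $f_1,\ldots,f_r:\mathcal A\to\mathcal B'$ morphisms and $m_1,\ldots,m_r$ positive integers.
Then there exist an integer $e$ prime to $p$ and a morphism $h:\mathcal A\times\mathbb P^1\to\mathcal S$ such that
\[
\forall\alpha\in\HH^1(\mathcal B'),\quad h^*\gamma(\alpha)=e\Big(\sum_jm_jf_j^*\alpha\Big)\xi.
\]
\end{lem}

\begin{proof}
For $e$ large and prime to $p$, there exist distinct monic irreducible polynomials over $\mathbb F_p$ of degrees $em_1,\ldots,em_r$.
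We lift them to monic polynomials $G_j\in\mathbb Z_p[t]$ and set $G := \prod_jG_j$.
The zero schemes $\mathcal D_j\subset\mathbb A^1_W$ of the $G_j$ are disjoint, and finite \'etale over $W$.

We see each $f_j$ as an element of $\mathcal O(\mathcal A)^n$.
By the Chinese remainder theorem, there exists $f\in\mathcal O(\mathcal A)[t]^n$, of degree less than $\deg G$, which is congruent to $f_j$ modulo $G_j$ for all $j$.
Because of the bound on the degree, the formula
\[
h_0(a,t) := [1:f(a,t):G(t):0:0:0:0]
\]
defines a morphism $\mathcal A\times\mathbb P^1\to\mathbb P^{n+5}$ that sends $t=\infty$ outside $\mathbb P^n$.
The scheme theoretic inverse image of $\mathbb P^n$ is the smooth divisor $\mathcal D := \bigsqcup_j\mathcal A\times\mathcal D_j$.
On $\mathcal A\times\mathcal D_j$, the map $h_0$ is given by $f_j$ and lands in $\mathcal B'$.
It follows that $h_0$ takes its values in $\mathcal S_0$ and that $h_0^{-1}(\mathcal B')=\mathcal D$ as schemes.

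Since $\mathcal D$ is a Cartier divisor, $h_0$ lifts to a morphism $h$ to the blowing up $\mathcal S$, and $\mathcal D$ is the inverse image of the exceptional divisor.
Hence $h^*\gamma(\alpha)$ is the sum over $j$ of the Gysin images of the pullbacks of $f_j^*\alpha$ to $\mathcal A\times\mathcal D_j$.
We conclude with the projection formula, as $c_1(\mathcal O(\mathcal D_j))=em_j\xi$.
\end{proof}

\subsection{The counterexamples}

We only have to apply theorem \ref{real} to the equations of section two.

\begin{thm} \label{main}
Over any perfect field of characteristic $p$, there exists a smooth rational quasi-projective variety $X$, which lifts to a smooth quasi-projective $W$-scheme, such that $\HH^4_{\sep}(X)$ is infinite dimensional.
\end{thm}

\begin{proof}
We apply theorem \ref{real} to the operator $\theta^*-1$ on $\HH^1(\mathbb A^1)$, and let $X$ be the special fiber.
By proposition \ref{oneeq}, we obtain a surjection $\HH^4(X)\to\widehat\bigoplus_{p\nmid m}W$.
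The target is torsion free and $p$-adically separated, so that the map factors through $\HH^4(X)^{\sep}$.
\end{proof}

Rigid cohomology being finite dimensional, its image in the convergent cohomology of this variety is not dense, in contrast with corollary \ref{rigid}.
By taking the generic fiber of the formal lifting, we also obtain a quasi-compact rigid space with good reduction and infinite dimensional separated cohomology.

\begin{cor}
There exists a smooth quasi-projective $W$-scheme $\mathcal X$ such that $\HH^5_{\dR}(\mathcal X)$ contains a direct sum of infinitely many copies of $K/W$.
No smooth affine $W$-scheme has this property, in any degree.
\end{cor}

\begin{proof}
Combine proposition \ref{corank} with theorems \ref{main} and \ref{affine}.
\end{proof}

Being divisible, this submodule lies in the kernel of the comparison map from de Rham to crystalline cohomology, which is the subject of \cite{CD25}.

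We finish with the action of Frobenius.

\begin{thm} \label{frob}
Assume that $k=\mathbb F_p$.
\begin{enumerate}
\item
Let $\lambda\in\overline{\mathbb Q}_p$ be algebraic over $\mathbb Q$, with $2\leq v(\lambda)<3$.
Then there exists a smooth rational quasi-projective variety $X$ such that $\HH^4_{\sep}(X)\otimes\mathbb Q_p(\lambda)$ has an infinite dimensional Banach quotient on which $\varphi$ acts as multiplication by $\lambda$.
\item
There exists a smooth rational quasi-projective variety $X$ such that $\HH^4_{\sep}(X)$ has the Banach space $\Lambda$ as a quotient, with $\varphi$ acting as multiplication by $p^2z$.
In particular, the finite dimensional $\varphi$-stable subspaces of $\HH^4_{\sep}(X)$ do not span a dense subspace.
\end{enumerate}
\end{thm}

\begin{proof}
For the first assertion, let $Q\in\mathbb Z[T]$ be the primitive minimal polynomial of $\lambda/p^2$.
We apply theorem \ref{real} to $Q(\theta^*)$.
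By proposition \ref{oneeq}, $\HH^4_{\sep}(X)$ surjects continuously onto the space of null sequences in $\mathbb Q_p[T]/(Q_0)$, with $\varphi$ acting as $p^2T$.
Since $\lambda/p^2$ is a root of $Q_0$, we may extend scalars and evaluate at $T=\lambda/p^2$.

For the second one, we apply theorem \ref{real} to $(\theta_1^2\theta_2^3)^*+p$ and use proposition \ref{twoeq}.
The Frobenius of $\HH^1(\mathbb A^2)$ is $(\theta_1\theta_2)^*$, and we obtain the announced quotient.
As $\Lambda$ is an integral domain in which $z$ is transcendental over $\mathbb Q_p$, no nonzero element of $\Lambda$ is killed by a nonzero polynomial in $p^2z$.
Every finite dimensional $\varphi$-stable subspace therefore lies in the kernel of the map to $\Lambda$, which is a proper closed subspace.
\end{proof}

\end{document}
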